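\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\dom}{\operatorname{dom}}

\title{Separating concurrent-write rules on a linear domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Suppose that each of $n$ processors holds an integer between $1$ and $2n$, and that processors may write to a memory cell simultaneously only if they write the same word. How long does it take them to decide whether the integers are distinct?

It takes $\Theta(\log\log n)$ steps. The lower bound allows unbounded memory, word length and local computation, and it holds even with $n(\log n)^{1-\epsilon}$ processors. Two steps suffice when conflicting writes are permitted, so this separates the Common PRAM from the Arbitrary and Priority PRAMs on inputs of $\log n+O(1)$ bits each. Earlier separations with unbounded memory used domains of at least doubly exponential size. The lower bound extends to randomised algorithms with polynomially small error, and for these it is tight on every domain of size at least $2n$.

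\section{Introduction}

A class of $n$ students sits in front of a very large blackboard that is divided into boxes. Each student has a card with an integer on it, and they want to know whether two of the cards are equal. In each round every student may write in one box and then look at one box. If several students may write in the same box, with one message surviving, then two rounds are enough: everyone writes their name in the box given by their card, and anyone who then sees another name there raises an alarm. Now add the rule that students who write in the same box in the same round must write the same thing. How much does this rule slow them down?

This is the \emph{element distinctness} problem on a concurrent-write PRAM. With the extra rule the machine is called \emph{Common}. Without it, the machine is called \emph{Arbitrary} if any of the writers may succeed, and \emph{Priority} if the one with the lowest index succeeds. These machines are known to differ when the shared memory is small~\cite{FRWa}. With unbounded memory, element distinctness is the standard problem for telling them apart. Fich, Meyer auf der Heide, Ragde and Wigderson~\cite{FMRW} showed that $n$ Common processors need $\Omega(\log\log\log n)$ steps for it. Ragde, Steiger, Szemer\'edi and Wigderson~\cite{RSSW} improved this to $\Omega(\sqrt{\log n})$, and Boppana~\cite{Bop} to $\Omega(\log n/\log\log n)$, which matches the simulation in~\cite{FRWb}.

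These proofs use Ramsey theory, and they only apply when the integers are enormous. Edmonds~\cite{Edm} removed the Ramsey theory and obtained Boppana's bound on a domain of doubly exponential size, where each input still has exponentially many bits. This leaves the question of whether the write rule matters for inputs that fit in an ordinary machine word. To our knowledge, no superconstant separation with unbounded memory was known on a domain of polynomial size.

We prove that the rule matters already on the domain $\{1,\dots,2n\}$, and we find the exact order of the slowdown there. Element distinctness on this domain takes $\Theta(\log\log n)$ steps on Common (Corollary~\ref{coro:det}). In particular, Boppana's bound is false on linear domains. The lower bound holds with up to $n(\log n)^{1-\epsilon}$ processors. This range is nearly optimal, since $n\log n$ Common processors can simulate $n$ Priority processors with constant slowdown~\cite{CDHR,Bop}.

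The lower bound also holds for randomised algorithms with polynomially small error. By hashing, our algorithm gives a matching randomised upper bound on every domain (Corollary~\ref{coro:rand}). Randomised algorithms for Common were studied by Berkman, Gibbons and Matias~\cite{BGM}. We have not been able to consult that paper, and we claim no priority for the randomised upper bound.

Like the earlier lower bounds, ours finds two processors that can be given the same value without anyone noticing. On a small domain we cannot first make the algorithm well behaved by discarding values. Instead we take a random input and study what happens when one entry is changed. The change may reach far more than $\log n$ cells, which is too many for a pigeonhole argument over $n$ processors. However, we show that it stays close to a much smaller set of \emph{roots}, in a low-degree graph that does not depend on the change. The sunflower lemma, applied to the roots, then gives two changes that can be made at the same time.

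The algorithm uses values as pointers to processors. This arranges the inputs in chains of length about $\log n$, and only the ends of the chains have to be compared. The use of chains is reminiscent of Hellman's time--memory trade-off~\cite{Hel}.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and logarithms are to base $2$. Throughout, $n$ is sufficiently large. Element distinctness on $[d]$ is the problem of deciding whether $x\in[d]^n$ is \emph{injective}, that is, has distinct entries.

A \emph{program} has processors $P_1,\dots,P_p$, where $p\geq n$, and infinitely many cells, which initially contain $0$. For $i\leq n$, processor $P_i$ is given $x_i$. In each step every processor first writes a word to at most one cell, and then reads one cell. We say that it \emph{accesses} these cells. The \emph{state} of a processor consists of its input, if it has one, and the list of words it has read. The cells it accesses in a step and the word it writes are arbitrary functions of its index and its state before the step. The final state of $P_1$ determines whether the input is accepted. Keeping the input and output in shared memory instead changes the time by $O(1)$.

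The lowest-indexed processor writing to a cell in a step is the \emph{winner}, and its word is stored. This word is the \emph{outcome} of the cell in that step. If nobody writes to the cell, the outcome is $\bot$ and the content is unchanged. A run has a \emph{conflict} if two processors write different words to one cell in one step. A \emph{Common program} is one that has no conflict on any input.

A program \emph{fails} on $x$ if it has a conflict or gives the wrong answer. A \emph{randomised algorithm} is a distribution over programs, and its \emph{error} is the maximum over $x$ of the probability of failing on $x$. A \emph{location} is a processor or a cell.

\subsection{Paper outline}
Section~\ref{sec:circuits} uses the connection between programs and circuits to show that, on a typical input, each location notices only a few of the possible changes. Section~\ref{sec:props} collects the subroutines that the algorithm needs, and Section~\ref{sec:construction} gives the algorithm. The lower bound is proved in Section~\ref{sec:lower}, and it depends only on Section~\ref{sec:circuits}.

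\section{Relation between programs and circuits}\label{sec:circuits}

In this section and in Section~\ref{sec:lower} we fix $\epsilon\in(0,1]$ and a program for inputs in $[2n]^n$ with $p$ processors and $T$ steps, where
\begin{equation}\label{eq:par}
n\leq p\leq n(\log n)^{1-\epsilon},\qquad T=\left\lfloor\frac{\epsilon}{6}\log\log n\right\rfloor .
\end{equation}
The program is allowed to have conflicts. We put $D=2^{(\log\log n)^3}$.

\begin{defi}
Let $x\in[2n]^n$ be injective. A \emph{move} is a pair $(i,v)$, where $i\in[n]$ and $v\in[2n]$ does not occur in $x$. Let $x^{i,v}$ be $x$ with the $i$'th entry replaced by $v$. The move \emph{affects} a processor if its state after some step differs between the runs on $x$ and $x^{i,v}$. It affects a cell if the outcome of the cell in some step differs. We call $x$ \emph{stable} if every location is affected by at most $Dn$ of the $n^2$ moves.
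\end{defi}

We use H\aa stad's switching lemma~\cite{Has} in the following form, see~\cite[Section~4.4]{OD}. A \emph{$\rho$-restriction} independently leaves each variable free with probability $\rho$, and otherwise sets it to a uniform bit. If $f$ is a DNF or CNF of width at most $w$, then after a $\rho$-restriction its decision tree depth is at least $k$ with probability at most $(5\rho w)^k$.

We begin with the case where each input has two possible values. The proof combines the counting of states from Beame and H\aa stad~\cite{BH} with the restriction argument for low sensitivity from Linial, Mansour and Nisan~\cite{LMN}.

\begin{prop}\label{prop:boolean}
Fix a bijection $\pi:[n]\times\{0,1\}\to[2n]$. For uniform $z\in\{0,1\}^n$, let $x_i=\pi(i,z_i)$ and $v_i=\pi(i,1-z_i)$. With probability at least $1-n^{-2}$, every location is affected by at most $D-1$ of the moves $(1,v_1),\dots,(n,v_n)$.
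\end{prop}
\begin{proof}
Let $R_t$ be the largest number of states that one processor can have after step $t$, as $z$ varies. Then $R_0=2$ and $R_t$ is non-decreasing. At most $pTR_t$ different words can be written in the first $t+1$ steps, so
\[R_{t+1}\leq R_t(1+pTR_t)\leq 2pTR_t^2 .\]
Hence $R_T\leq(4pT)^{2^T}=2^{O(\log^2n)}$. It follows that only $2^{O(\log^2 n)}$ states, words and cells are ever used. For these, consider the events
\begin{itemize}
\item processor $P$ has state $s$ after step $t$,
\item cell $c$ has outcome $w$ in step $t$,
\item cell $c$ contains $w$ after step $t$.
\end{itemize}
The outcome is a word $w$ if some processor is in a state that writes $w$ to $c$, and no earlier processor is in a state that writes to $c$. It is $\bot$ if no processor is in a state that writes to $c$. The content is the last outcome other than $\bot$, or $0$ if there is none. A state is the conjunction of a previous state and a content. So each event is a constant-depth formula of size $2^{O(\log^2n)}$ in earlier events. Thus all the events are gates of one unbounded fan-in circuit in $z$, of size $S=2^{O(\log^2n)}$ and depth $h=O(T)$.

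Let $k=\lceil\log^3n\rceil$ and $\rho=(10k)^{-h}$. View a $\rho$-restriction as $h$ successive $\frac1{10k}$-restrictions, and apply the switching lemma to one level of gates at a time. With probability at least $1-S2^{-k}$, every gate ends up with decision tree depth at most $k$.

We can sample the restriction by choosing $z$ and then freeing each coordinate with probability $\rho$. Suppose that some gate has at least $8k/\rho$ sensitive coordinates at $z$. By Chebyshev's inequality, more than $k$ of them are freed with probability at least $\frac12$, and then the restricted gate has decision tree depth greater than $k$. So such $z$ have total probability at most $2S2^{-k}\leq n^{-2}$.

The move $(i,v_i)$ flips $z_i$. If it affects a location, it falsifies one of the at most $T$ events that describe the final state or the outcomes of that location at $z$. For all the remaining $z$, each location is therefore affected by at most $8kT/\rho=2^{O((\log\log n)^2)}\leq D-1$ of these moves.
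\end{proof}

\begin{prop}\label{prop:stable}
A uniformly random injective $x\in[2n]^n$ is stable with probability at least $1-\frac1n$.
\end{prop}
\begin{proof}
Choose $\pi$ in Proposition~\ref{prop:boolean} uniformly at random. Then $x$ is a uniform injective input, and given $x$, each $v_i$ is uniform on the $n$ unused values. By Markov's inequality, for all but a $\frac1n$ fraction of the $x$, the conclusion of Proposition~\ref{prop:boolean} holds with conditional probability at least $1-\frac1n$.

Fix such an $x$ and a location. The expected number of $i$ such that $(i,v_i)$ affects the location is at most $(D-1)+\frac1n\cdot n=D$. This expectation is $\frac1n$ times the total number of moves that affect the location.
\end{proof}

\section{Properties of Common programs}\label{sec:props}

Here we describe the subroutines for the algorithm. Each call of a subroutine uses fresh cells. We freely use $O(n)$ processors, since $n$ processors can simulate them with constant slowdown. The first subroutine is the usual bit-by-bit comparison.

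\begin{prop}\label{prop:bits}
Suppose that some processors each hold a value and an $m$-bit label. Call a value \emph{mixed} if it is held with two different labels. A Common program can tell each of these processors whether its value is mixed in $O(m)$ steps. It can do so in $O(1)$ steps if each of them has $m$ helpers that know its value and label.
\end{prop}
\begin{proof}
For each $k\in[m]$, a processor with value $v$ and $k$'th label bit $\beta$ writes $1$ to the cell $(v,k,\beta)$ and reads the cell $(v,k,1-\beta)$. The value is mixed exactly when one of these reads returns $1$. Helpers can treat the $m$ positions in parallel and report by writing $1$ to a cell belonging to $v$. There is no conflict, as only the word $1$ is written.
\end{proof}

To find helpers we use the following consequence of the approximate prefix sums of Goldberg and Zwick.

\begin{theo}[Approximate compaction~\cite{GZ}]\label{theo:GZ}
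Suppose that each of $n$ processors knows whether it belongs to a set $I$. A deterministic Common program with words of $O(\log n)$ bits can give the members of $I$ distinct numbers in $[2|I|]$ in $O(\log\log n)$ steps.
\end{theo}

Together, these two results solve element distinctness when few processors take part.

\begin{prop}\label{prop:few}
Let $C$ be a constant, and suppose that each processor in a set $I\subseteq[n]$ holds a value. There is a Common program with $n$ processors and $O(\log\log n)$ steps that either reports \emph{overflow}, or tells each member of $I$ whether another member holds the same value. It does not report overflow if $|I|\leq Cn/\log n$.
\end{prop}
\begin{proof}
Number the members using Theorem~\ref{theo:GZ}, and report overflow if some number exceeds $2Cn/\log n$. Otherwise each member writes its index and value to a cell belonging to its number. Each of these cells is read by $\lceil\log n\rceil$ helpers, which requires $O(n)$ processors in total. Now apply Proposition~\ref{prop:bits} with the indices as labels.
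\end{proof}

\section{Construction}\label{sec:construction}

The aim of this section is to reduce element distinctness on a linear domain to an instance with $O(n/\log n)$ elements. An index $i$ is \emph{repeated} if $x_i=x_j$ for some $j\neq i$. The \emph{defect} of $x$ is $r(x)=n-|\{x_1,\dots,x_n\}|$. At most $2r(x)$ indices are repeated.

Let $q=\lceil\log n\rceil$. For every perfect square $N$ there is an explicit $8$-regular multigraph on $[N]$ whose non-trivial eigenvalues are at most $5\sqrt2$ in absolute value~\cite[Theorem~8.2]{HLW}. Taking a power with exponent $O(\log q)$, we get a $\Delta$-regular multigraph whose normalised adjacency matrix $M$ satisfies
\begin{equation}\label{eq:exp}
\|Mu\|_2\leq q^{-2}\|u\|_2\quad\text{whenever the entries of $u$ sum to $0$.}
\end{equation}
Here $\Delta=q^{O(1)}$ does not depend on $N$. We regard the graph as having $\Delta$ arcs into and $\Delta$ arcs out of each vertex.

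Put $b=q\Delta$. Keeping $q$, $\Delta$ and $b$ fixed, we add dummy inputs with new distinct values until $n=qbN$ for a perfect square $N$. This at most doubles $n$ and does not change the defect. We split the indices into $q$ \emph{groups} of size $bN$, and let $V_\ell$ be the set of values held in group $\ell$.

The next proposition matches the values of each group with almost all indices of the following group.

\begin{prop}\label{prop:match}
Let $K$ be a constant positive integer and let $x\in[Kn]^n$ be such that $V_1,\dots,V_q$ are disjoint. In $O(\log\log n)$ steps, a Common program with $n$ processors can compute a partial injection $g$ from $V_1\cup\dots\cup V_{q-1}$ to $[n]$ such that
\begin{enumerate}
\item values in $V_\ell$ are mapped to indices in group $\ell+1$, and
\item at most $r(x)+(K+2)n/q$ indices are outside the image of $g$.
\end{enumerate}
\end{prop}
\begin{proof}
Split $[Kn]$ into $N$ blocks of size $Kqb$, and split each group into $N$ blocks of size $b$. Let $c_\ell(u)$ be the number of elements of $V_\ell$ in the $u$'th block of values. For $\ell<q$ and each arc from $u$ to $w$, offer $\lfloor c_\ell(u)/\Delta\rfloor$ of these elements to block $w$ of group $\ell+1$, using different elements for different arcs. That block accepts the first $b$ values offered to it, or all of them if there are fewer, and assigns them to distinct indices. This defines $g$.

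Block $w$ is offered at least $(Mc_\ell)(w)-\Delta$ values. Let $\mu_\ell=|V_\ell|/N\leq b$ be the average of $c_\ell$. The number of unassigned indices in the block is at most
\[(b-\mu_\ell)+|(Mc_\ell)(w)-\mu_\ell|+\Delta .\]
We have $|c_\ell(u)-\mu_\ell|\leq Kqb$ for all $u$. So by~\eqref{eq:exp} and the Cauchy--Schwarz inequality,
\[\sum_w|(Mc_\ell)(w)-\mu_\ell|\leq q^{-2}N\cdot Kqb=\frac{Kn}{q^2}.\]
As $N\Delta=n/q^2$, group $\ell+1$ has at most $bN-|V_\ell|+(K+1)n/q^2$ unassigned indices. Summing over $\ell$ and adding the $n/q$ indices of the first group gives the bound.

To compute $g$, each processor writes its group number to a cell belonging to its value. There is no conflict, because the $V_\ell$ are disjoint. We then sort each block of values by group number, using one processor per value~\cite{Cole}. This gives the numbers $c_\ell(u)$, and the rank of each value among those with the same block and group. Next, for each $\ell$ and $w$ we compute prefix sums of the offers along the $\Delta$ arcs into $w$, using $qN\Delta\leq n$ processors. Each value can now find its arc and its index from its rank. The sorting and summing take place in arrays of size $q^{O(1)}$, so they need $O(\log q)$ steps and no concurrent writes.
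\end{proof}

We can now give the algorithm. We state it in a form that tolerates a small defect, as this is needed for the randomised version.

\begin{lemm}\label{lemm:construction}
For every constant $K$ there is a Common program with $n$ processors and $O(\log\log n)$ steps with the following property. On input $x\in[Kn]^n$ it either reports overflow, or marks a set of $O(r(x)\log n)$ indices that includes all repeated indices. It does not report overflow if $r(x)\leq n/\log n$.
\end{lemm}
\begin{proof}
Pad the input as above, and apply Proposition~\ref{prop:bits} with the group numbers as labels. This takes $O(\log q)$ steps. Mark the indices whose values are mixed, of which there are at most $2r(x)$, and give each of them a new private value. The resulting input $y$ still has a domain of size $O(n)$, and $r(y)\leq r(x)$. Its sets $V_\ell$ are disjoint, and every unmarked index that is repeated in $x$ is also repeated in $y$.

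Compute $g$ for $y$ as in Proposition~\ref{prop:match}. The \emph{walk} from an index $i$ goes to $g(y_i)$, and continues in the same way until it reaches an index whose value is outside $\dom g$. Let $\tau(i)$ be this last value. A walk moves to the next group in every step, so it has at most $q$ indices. Hence pointer jumping computes all the $\tau(i)$ in $O(\log q)$ steps, with no concurrent writes.

Call an index a \emph{head} if it is outside the image of $g$. Apply Proposition~\ref{prop:few} to the heads $h$, with values $\tau(h)$. If $r(x)\leq n/\log n$, there are $O(n/\log n)$ heads, so for a suitable $C$ there is no overflow. Call a value \emph{shared} if it equals $\tau(h)$ for at least two heads $h$. The heads flag the shared values in memory, and we mark every $i$ such that $\tau(i)$ is shared.

Every index that is not a head equals $g(y_{i'})$ for some $i'$ in the previous group. By induction, every index lies on the walk from a head. Suppose that $y_i=y_j$ with $i\neq j$. Then $i$ and $j$ are in the same group, so no walk contains both. They therefore lie on walks from two different heads, and these walks have the same last value. Thus $i$ and $j$ are marked.

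It remains to count the marked indices. There are $n-|\dom g|$ heads. The map $\tau$ sends them onto the set of values of $y$ outside $\dom g$, which has size $n-r(y)-|\dom g|$. So at most $2r(y)$ heads have a shared value. Every index marked in the last stage lies on the walk from one of these heads, so there are at most $2qr(y)$ such indices.
\end{proof}

\begin{coro}\label{coro:upper}
For fixed $K$, element distinctness on $[Kn]$ is solved by a Common program with $n$ processors, $O(\log\log n)$ steps and words of $O(\log n)$ bits.
\end{coro}
\begin{proof}
Run the program from Lemma~\ref{lemm:construction}, and accept if there is no overflow and no index is marked. Every word used consists of $O(1)$ indices, values or counters.
\end{proof}

\begin{coro}\label{coro:upperrand}
For every $d$, element distinctness on $[d]$ has a randomised algorithm with $n$ processors, $O(\log\log n)$ steps and error at most $n^{-1/2}$. It never has a conflict, and the implied constant does not depend on $d$.
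\end{coro}
\begin{proof}
Let $L=\lceil n/q^2\rceil$, and choose a uniformly random function $\phi:[d]\to[L]\times[q^5]$. We call the two coordinates the bucket and the position. Each processor learns which positions are occupied in its bucket by moving up a binary tree over $[q^5]$, with one tree for each bucket. At each node it writes the set of occupied positions below that node, and reads the set at the sibling. This takes $O(\log q)$ steps, and all writers at a node agree.

Reject if some bucket has more than $2q^2$ occupied positions. Otherwise let $y_i$ consist of the bucket of $x_i$ and the rank of its position among the occupied ones. The $y_i$ lie in a domain of size $2q^2L\leq4n$, and $y_i=y_j$ exactly when $\phi(x_i)=\phi(x_j)$. Apply Lemma~\ref{lemm:construction} to $y$, and then Proposition~\ref{prop:few} to the marked indices with their original values. Accept if there is no overflow and no two of these values are equal.

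An input that is not injective is always rejected. Let $x$ be injective. By the Chernoff bound, some bucket is too full with probability at most $Le^{-q^2/3}$. The number of pairs $i<j$ with $\phi(x_i)=\phi(x_j)$ is a sum of pairwise independent indicators with mean at most $n/(2q^3)$. By Chebyshev's inequality it exceeds $n/q^3$ with probability at most $2q^3/n$. If neither event occurs, then $r(y)\leq n/q^3$, only $O(n/q^2)$ indices are marked, and $x$ is accepted.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We return to a program with parameters~\eqref{eq:par}. The goal is to find moves $(i,v)$ and $(j,v)$ whose runs can be combined. A move can influence a processor in two ways. The processor may receive a chain of messages that starts at $P_i$, or it may merely see that some other write did or did not take place. We first single out the former kind of influence.

\begin{defi}
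In a given run, define sets $\sigma_t(P)\subseteq[n]$ as follows. Let $\sigma_0(P_i)=\{i\}$ for $i\leq n$, and let $\sigma_0(P_i)=\emptyset$ for $i>n$. If the cell that $P$ reads in step $t$ was last written in step $t'\leq t$, with winner $P'$, then
\[\sigma_t(P)=\sigma_{t-1}(P)\cup\sigma_{t'-1}(P').\]
If the cell has never been written, then $\sigma_t(P)=\sigma_{t-1}(P)$. In the run on $x^{i,v}$, we say that $P$ is \emph{informed} after step $t$ if $i\in\sigma_t(P)$. In that case its accesses in step $t+1$ are called informed as well.
\end{defi}

\begin{prop}\label{prop:informed}
For a uniform injective $x$ and a uniform move $(i,v)$, the expected number of informed accesses in the run on $x^{i,v}$ is at most $2^{T+1}p/n$.
\end{prop}
\begin{proof}
By induction, $|\sigma_t(P)|\leq2^t$ in every run. For each fixed $i$, the input $x^{i,v}$ is a uniform injective input, so $i$ is independent of $x^{i,v}$. Hence each processor is informed after step $t$ with probability at most $2^t/n$. The expectation is at most $\sum_{t=0}^{T-1}2p\cdot2^t/n$.
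\end{proof}

The other accesses can be confined to a graph of small degree that is the same for almost all moves. To get small degree we set aside the cells that too many processors might access. Cells of this kind also receive special treatment in the restriction arguments of Chaudhuri and Radhakrishnan~\cite{CR}.

\begin{lemm}\label{lemm:graph}
Let $x$ be stable. There are a set $G$ of $(1-o(1))n^2$ moves, a set $H$ of cells, and a graph $\Gamma$ on the locations outside $H$, such that the following hold.
\begin{enumerate}
\item\label{req:deg} $\Gamma$ has maximum degree at most $\Lambda=D^{3^{T+1}}$.
\item\label{req:hub} No move in $G$ affects a cell in $H$, or a processor that wins a write to a cell in $H$ in the run on $x$.
\item\label{req:edge} Let $c\notin H$. If $P$ accesses $c$ in the run on $x$, or makes an uninformed access to $c$ in the run on $x^{i,v}$ for some $(i,v)\in G$, then $Pc$ is an edge of $\Gamma$.
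\end{enumerate}
\end{lemm}
\begin{proof}
We construct sets of moves $G_0\supseteq G_1\supseteq\dots\supseteq G_T$, where $G_0$ contains all moves. Given $G_t$, let $C_t(P)$ consist of the state of $P$ after step $t$ in the run on $x$, together with its states after step $t$ in those runs on $x^{i,v}$, $(i,v)\in G_t$, in which it is then uninformed. We will ensure that $|C_t(P)|\leq S_t$, where
\[S_0=1,\qquad S_t=(DS_{t-1})^3 .\]
This holds for $t=0$, since the only initial state that $(i,v)$ changes is that of the informed processor $P_i$.

Suppose that $G_0,\dots,G_{t-1}$ have been constructed. Say that $P$ \emph{can reach} $c$ in step $t$ if some state in $C_{t-1}(P)$ makes it access $c$. Call $c$ a \emph{$t$-hub} if more than $D^2S_{t-1}$ processors can reach it in step $t$. A processor can reach at most $2S_{t-1}$ cells in this step, so there are at most $2p/D^2$ $t$-hubs.

Obtain $G_t$ from $G_{t-1}$ by removing every move that affects a $t$-hub, or that affects one of the at most $T$ processors that win a write to that hub in the run on $x$. As $x$ is stable, this removes at most
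\[\frac{2p}{D^2}\cdot(T+1)\cdot Dn=\frac{2(T+1)pn}{D}\]
moves.

A state in $C_t(P)$ consists of a state in $C_{t-1}(P)$, which determines a cell $c$, and the word read from $c$. If $c$ is a $t'$-hub for some $t'\leq t$, then no move in $G_t$ affects it, so there is only one possible word. Otherwise the word is $0$, or it was written by a winner $P'$ in some step $t'\leq t$. If $P$ is uninformed after step $t$, then $P'$ was uninformed after step $t'-1$. So in all the runs under consideration, the state of $P'$ was in $C_{t'-1}(P')$. For each $t'$ there are at most $D^2S_{t'-1}$ choices for $P'$, and at most $S_{t'-1}$ choices for its state. Hence
\[|C_t(P)|\leq S_{t-1}\left(1+TD^2S_{t-1}^2\right)\leq S_t,\]
which completes the induction.

Let $G=G_T$. In total we removed at most $2T(T+1)pn/D=o(n^2)$ moves. Let $H$ be the set of all hubs, and join $P$ to $c\notin H$ if $P$ can reach $c$ in some step. Properties~\ref{req:hub} and~\ref{req:edge} hold by construction. A processor has degree at most $2TS_{T-1}$, and a cell has degree at most $TD^2S_{T-1}$. Both are at most $S_T=D^{(3^{T+1}-3)/2}\leq\Lambda$.
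\end{proof}

For each stable $x$ we fix such $G$, $H$ and $\Gamma$, and we measure distances in $\Gamma$.

\begin{defi}
The \emph{roots} of a move $(i,v)\in G$ are the processor $P_i$ and the cells outside $H$ that receive an informed access in the run on $x^{i,v}$. The \emph{signature} of such a cell is the set of steps in which someone writes to it in that run, and the signature of $P_i$ is $\emptyset$. Let $Y(i,v)$ be the set of all pairs consisting of a root and its signature.
\end{defi}

Property~\ref{req:edge} gives the following dichotomy for the run on $x^{i,v}$:
\begin{equation}\label{eq:dich}
\text{if $P$ accesses $c\notin H$, then $Pc$ is an edge or $c$ is a root of $(i,v)$.}
\end{equation}
It implies that the effects of a move stay near its roots.

\begin{prop}\label{prop:near}
Let $(i,v)\in G$, and compare the runs on $x$ and $x^{i,v}$. A processor whose state after step $t$ differs is within distance $2t$ of a root. A cell whose outcome in step $t$ differs is within distance $2t-1$ of a root.
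\end{prop}
\begin{proof}
We use induction on $t$. For $t=0$ only $P_i$ differs.

Suppose that the outcome of $c$ in step $t$ differs. Then $c\notin H$, and in one of the two runs $c$ is written in this step by a processor $P$ whose state after step $t-1$ differs. By property~\ref{req:edge} and~\eqref{eq:dich}, either $c$ is a root or it is adjacent to $P$. So it is within distance $2t-1$ of a root.

Now suppose that the state of $P$ differs for the first time after step $t$. Then $P$ reads the same cell $c$ in both runs and finds different words, so some outcome of $c$ in the first $t$ steps differs. Hence $c\notin H$, and $c$ is within distance $2t-1$ of a root. Finally, $Pc$ is an edge by property~\ref{req:edge}.
\end{proof}

Next we describe when two moves can be combined. They may have roots in common, as they will for instance if both $P_i$ and $P_j$ access a cell belonging to $v$.

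\begin{defi}
Let $(i,v),(j,v)\in G$ with $i\neq j$, and write $Y=Y(i,v)$ and $Y'=Y(j,v)$. The two moves are \emph{compatible} if locations that appear in different ones of the three sets $Y\setminus Y'$, $Y'\setminus Y$ and $Y\cap Y'$ are always at distance greater than $4T+1$.
\end{defi}

The following lemma is the only place where the write rule is used. A signature records when a cell is written, but not what is written. This is enough because, without conflicts, all writers agree.

\begin{lemm}\label{lemm:merge}
Let $(i,v)$ and $(j,v)$ be compatible, and let $\hat y$ be $x$ with both the $i$'th and the $j$'th entry replaced by $v$. If the program accepts $y=x^{i,v}$ and $y'=x^{j,v}$, then it fails on $\hat y$.
\end{lemm}
\begin{proof}
We assume that the run on $\hat y$ has no conflict, and show that it accepts. Let $U$, $U'$ and $W$ be the sets of locations within distance $2T$ of a location that appears in $Y\setminus Y'$, $Y'\setminus Y$ and $Y\cap Y'$, respectively. These three sets are disjoint, no edge joins two of them, and they contain no cell of $H$. By Proposition~\ref{prop:near}, the move $(i,v)$ affects only locations in $U\cup W$, and $(j,v)$ affects only locations in $U'\cup W$.

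We claim that
\begin{itemize}
\item outside $U'$, all states and outcomes on $\hat y$ are the same as on $y$, and
\item outside $U$, all states and outcomes on $\hat y$ are the same as on $y'$.
\end{itemize}
This proves the lemma, since $P_1$ is outside at least one of $U$ and $U'$.

The claim holds for the initial states, because $P_i\in U$ and $P_j\in U'$. Assume that it holds up to the end of step $t-1$. We treat first the writes and then the reads of step $t$. In each case it is enough, by symmetry, to prove the first half of the claim.

\emph{Writes to a cell $c\in U\cup W$.} On $y$, the processors in $U'$ behave as on $x$. They are not adjacent to $c$, so they do not write to it. Hence every writer to $c$ on $y$ is outside $U'$, and it makes the same write on $\hat y$. If $c$ has no other writers on $\hat y$, the two outcomes are equal.

Otherwise some $P\in U'$ writes to $c$ on $\hat y$, and therefore also on $y'$. As $Pc$ is not an edge, \eqref{eq:dich} shows that $c$ is a root of $(j,v)$, and its signature contains $t$. Since $c\notin U'$, this root and signature belong to $Y\cap Y'$. So $c$ is also written in step $t$ on $y$. The winner on $y$ makes the same write on $\hat y$, and there is no conflict on $\hat y$. So again the outcomes are equal.

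\emph{Writes to a cell $c\notin U\cup U'\cup W$.} This cell has the same outcome on $x$, $y$ and $y'$. On $\hat y$, every processor acts as it does on $y$ or as it does on $y'$. So if the common outcome is $\bot$, then nobody writes to $c$ on $\hat y$.

Otherwise let $P$ be the winner on $x$. Its state after step $t-1$ is the same on $x$, $y$ and $y'$. For $c\in H$ this is property~\ref{req:hub}. For $c\notin H$, the pair $Pc$ is an edge, so a different state would by Proposition~\ref{prop:near} put $c$ within distance $2t-1$ of a root of one of the moves, contrary to the choice of $c$. Hence $P$ makes the same write on $\hat y$. As there is no conflict, this determines the outcome.

\emph{Reads by a processor $P\notin U'$.} It reads the same cell $c$ on $\hat y$ as on $y$. If $c\notin U'$, then the outcomes of $c$ up to step $t$ agree in these two runs, and $P$ finds the same word.

Suppose that $c\in U'$. Then $c$ is not a root of $(i,v)$, so $Pc$ is an edge by~\eqref{eq:dich}. It follows that $P\notin U\cup W$. Thus neither move affects $P$, and it reads the same word from $c$ on $y$ as on $y'$. Since $c\notin U$, the content of $c$ on $\hat y$ is its content on $y'$. So $P$ finds the same word on $\hat y$ as on $y$. This completes the induction.
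\end{proof}

To find compatible moves we use the sunflower lemma of Erd\H os and Rado~\cite{ER}. It says that among more than $s!(m-1)^s$ distinct sets of size at most $s$, there are $m$ sets whose pairwise intersections are all equal. This common intersection is the \emph{kernel}, and the remaining parts of the $m$ sets are the \emph{petals}. Put
\[s=\left\lceil 2^{T+4}p/n\right\rceil+1,\qquad \theta=\left\lceil s2^T\Lambda^{4T+2}\right\rceil,\qquad k=\big(s(2\theta+1)\big)^s .\]
By~\eqref{eq:par} we have $6^T\leq(\log n)^{0.44\epsilon}$, so
\begin{equation}\label{eq:k}
\log k=O\left(\frac pn\,T\,6^T\log D\right)=o\left((\log n)^{1-\epsilon/2}\right).
\end{equation}

\begin{prop}\label{prop:sunflower}
Let $x$ be stable. Among any $k$ moves in $G$ that have the same value $v$ and at most $s$ roots each, two are compatible.
\end{prop}
\begin{proof}
The sets $Y(i,v)$ are distinct, since $P_i$ is the only processor that appears in $Y(i,v)$. So $2\theta+1$ of them form a sunflower, and its petals are non-empty and disjoint.

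Given at most $s$ locations, there are at most $s\Lambda^{4T+2}$ locations within distance $4T+1$ of them, and each has at most $2^T$ possible signatures. So at most $\theta$ petals come within this distance of the given locations. Choose a petal that does not come within distance $4T+1$ of the kernel. At most $2\theta$ petals, including the chosen one, come within this distance of the kernel or of the chosen petal. Any remaining petal gives a move that is compatible with the chosen one.
\end{proof}

We can now prove the lower bound. A \emph{near-injective} input is one with exactly one pair of equal entries.

\begin{theo}\label{theo:lower}
Fix $\epsilon\in(0,1]$ and let $n$ be sufficiently large. Consider a program with at most $n(\log n)^{1-\epsilon}$ processors and at most $\frac{\epsilon}{6}\log\log n$ steps. If it accepts at least half of the injective inputs in $[2n]^n$, then it fails on at least a $2^{-(\log n)^{1-\epsilon/2}}$ fraction of the near-injective inputs.
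\end{theo}
\begin{proof}
By adding idle steps we may assume~\eqref{eq:par}. Call $(x,i,v)$ \emph{good} if $x$ is stable, $(i,v)\in G$, the move has at most $s$ roots, and $x^{i,v}$ is accepted. Choose a uniform injective $x$ and a uniform move. By Proposition~\ref{prop:stable} and Lemma~\ref{lemm:graph}, the first two conditions hold with probability $1-o(1)$. By Proposition~\ref{prop:informed} and Markov's inequality, there are more than $s-1$ informed accesses with probability at most $\frac18$. The last condition holds with probability at least $\frac12$. So the triple is good with probability at least $\frac14$.

It follows that for at least $\frac18$ of the pairs $(x,v)$, at least $\frac n8$ indices $i$ make $(x,i,v)$ good. Fix such a pair, and note that $k\leq\frac n8$ by~\eqref{eq:k}. By Proposition~\ref{prop:sunflower}, every $k$ of these indices include two with compatible moves. By double counting, at least a $\binom k2^{-1}$ fraction of the pairs of these indices have compatible moves.

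Now choose $x$, an unused value $v$ and a pair $\{i,j\}\subseteq[n]$ uniformly, and replace both $x_i$ and $x_j$ by $v$. By symmetry, the result is a uniform near-injective input. By Lemma~\ref{lemm:merge}, the program fails on it with probability $\Omega(k^{-2})$. The theorem follows from~\eqref{eq:k}.
\end{proof}

\begin{coro}\label{coro:lower}
Fix $\epsilon\in(0,1]$ and $\gamma>0$, and let $d\geq2n$. Every Common program for element distinctness on $[d]$ with at most $n(\log n)^{1-\epsilon}$ processors takes more than $\frac\epsilon6\log\log n$ steps. The same holds for randomised algorithms with error at most $n^{-\gamma}$.
\end{coro}
\begin{proof}
It is enough to treat randomised algorithms, and we may restrict the inputs to $[2n]^n$. By Markov's inequality, some program in the distribution fails on at most a $3n^{-\gamma}$ fraction of the injective inputs, and also on at most a $3n^{-\gamma}$ fraction of the near-injective inputs. Since $3n^{-\gamma}<2^{-(\log n)^{1-\epsilon/2}}$, Theorem~\ref{theo:lower} gives the bound.
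\end{proof}

\begin{coro}\label{coro:det}
Fix $K\geq2$ and let $2n\leq d\leq Kn$. With $n$ processors, element distinctness on $[d]$ takes $\Theta(\log\log n)$ steps on Common, and $O(1)$ steps on Arbitrary and Priority.
\end{coro}
\begin{proof}
Combine Corollaries~\ref{coro:upper} and~\ref{coro:lower} with the two-step algorithm from the introduction.
\end{proof}

\begin{coro}\label{coro:rand}
For every $d\geq2n$, the randomised complexity of element distinctness on $[d]$, with $n$ Common processors and error at most $n^{-1/2}$, is $\Theta(\log\log n)$. The implied constants do not depend on $d$.
\end{coro}
\begin{proof}
Combine Corollaries~\ref{coro:upperrand} and~\ref{coro:lower}.
\end{proof}

\section{Conclusion}
The Common rule is strictly weaker than the Arbitrary and Priority rules even when memory is unbounded and each input has $\log n+O(1)$ bits. For element distinctness on a linear domain the cost of the rule is $\Theta(\log\log n)$, which is exponentially less than its cost on huge domains. We have not determined the deterministic complexity on intermediate domains such as $[n^2]$, where it now lies between $\Omega(\log\log n)$ and $O(\log n/\log\log n)$. Our separation also gives each processor a whole word of input, and it does not cover the case where each processor starts with a single bit.

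\begin{thebibliography}{99}

\bibitem{BH}
P.~Beame and J.~H\aa stad.
\newblock Optimal bounds for decision problems on the CRCW PRAM.
\newblock {\em J. ACM}, 36, 1989.

\bibitem{BGM}
O.~Berkman, P.~B. Gibbons, and Y.~Matias.
\newblock On the power of randomization for the Common PRAM.
\newblock In {\em Proc. 3rd Israel Symposium on the Theory of Computing and Systems}, 1995.

\bibitem{Bop}
R.~B. Boppana.
\newblock Optimal separations between concurrent-write parallel machines.
\newblock In {\em Proc. 21st STOC}, 1989.

\bibitem{CR}
S.~Chaudhuri and J.~Radhakrishnan.
\newblock The complexity of parallel prefix problems on small domains.
\newblock Technical Report MPI-I-93-147, Max-Planck-Institut f\"ur Informatik, 1993.

\bibitem{CDHR}
B.~S. Chlebus, K.~Diks, T.~Hagerup, and T.~Radzik.
\newblock Efficient simulations between concurrent-read concurrent-write PRAM models.
\newblock In {\em Proc. 13th MFCS}, 1988.

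\bibitem{Cole}
R.~Cole.
\newblock Parallel merge sort.
\newblock {\em SIAM J. Comput.}, 17, 1988.

\bibitem{Edm}
J.~Edmonds.
\newblock Removing Ramsey theory: lower bounds with smaller domain size.
\newblock {\em Theoret. Comput. Sci.}, 172, 1997.

\bibitem{ER}
P.~Erd\H os and R.~Rado.
\newblock Intersection theorems for systems of sets.
\newblock {\em J. London Math. Soc.}, 35, 1960.

\bibitem{FMRW}
F.~E. Fich, F.~Meyer auf der Heide, P.~Ragde, and A.~Wigderson.
\newblock One, two, three \dots\ infinity: lower bounds for parallel computation.
\newblock In {\em Proc. 17th STOC}, 1985.

\bibitem{FRWa}
F.~E. Fich, P.~Ragde, and A.~Wigderson.
\newblock Relations between concurrent-write models of parallel computation.
\newblock {\em SIAM J. Comput.}, 17:606--627, 1988.

\bibitem{FRWb}
F.~E. Fich, P.~Ragde, and A.~Wigderson.
\newblock Simulations among concurrent-write PRAMs.
\newblock {\em Algorithmica}, 3:43--51, 1988.

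\bibitem{GZ}
T.~Goldberg and U.~Zwick.
\newblock Optimal deterministic approximate parallel prefix sums and their applications.
\newblock In {\em Proc. 3rd Israel Symposium on the Theory of Computing and Systems}, 1995.

\bibitem{Has}
J.~H\aa stad.
\newblock Almost optimal lower bounds for small depth circuits.
\newblock In {\em Proc. 18th STOC}, 1986.

\bibitem{Hel}
M.~E. Hellman.
\newblock A cryptanalytic time-memory trade-off.
\newblock {\em IEEE Trans. Inform. Theory}, 26, 1980.

\bibitem{HLW}
S.~Hoory, N.~Linial, and A.~Wigderson.
\newblock Expander graphs and their applications.
\newblock {\em Bull. Amer. Math. Soc.}, 43, 2006.

\bibitem{LMN}
N.~Linial, Y.~Mansour, and N.~Nisan.
\newblock Constant depth circuits, Fourier transform, and learnability.
\newblock {\em J. ACM}, 40, 1993.

\bibitem{OD}
R.~O'Donnell.
\newblock {\em Analysis of Boolean Functions}.
\newblock Cambridge University Press, 2014.

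\bibitem{RSSW}
P.~Ragde, W.~Steiger, E.~Szemer\'edi, and A.~Wigderson.
\newblock The parallel complexity of element distinctness is $\Omega(\sqrt{\log n})$.
\newblock {\em SIAM J. Discrete Math.}, 1, 1988.

\end{thebibliography}

\end{document}
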